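\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nG}{n\mathcal{G}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{A short proof of consistent Bayesian DAG selection\\ under Gaussian scale mixture errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linear recursive structural equation model whose errors are independent scale mixtures of Gaussians, any number of which may be exactly Gaussian. Chaudhuri, Bhattacharya and Ni showed that a Bayesian working model with Laplace errors concentrates its posterior on the distribution equivalence class of the true directed acyclic graph (DAG). We give a short and elementary proof under the same assumptions on the data. Identifiability is reduced by Jensen's inequality to orthogonality in a single inner product. The Laplace approximation of the marginal likelihood is replaced by one deterministic inequality, obtained by counting observations in orthants. Two conditions on the priors that the original proof uses implicitly are made explicit, and examples show that the result fails without them.
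\end{abstract}

\section{Introduction}

Causal discovery seeks the DAG that generated a set of observed variables. How much of it can be learned from a linear structural equation model (SEM) depends on the errors. Gaussian errors reveal only the Markov equivalence class, non-Gaussian errors reveal the DAG itself \cite{shimizu}, and a combination of the two leads to an intermediate class \cite{hoyer}. Since the error laws are unknown, a parametric Bayesian method has to find this class with a misspecified likelihood.

Chaudhuri, Bhattacharya and Ni \cite{cbn} showed that the Laplace likelihood succeeds whenever the errors are Gaussian scale mixtures with finite variance. Their argument, supported by nearly forty lemmas, has two parts. The first applies Hadamard's inequality to a random matrix built from independent copies of the mixing variables. It analyzes the case of equality through a block decomposition, the Darmois--Skitovich theorem and inductions along causal orders. The second derives a Laplace approximation for a non-smooth likelihood from the convexity theory of \cite{hp}; see \cite{rr} for related results in regression. The theorem is reviewed in \cite{ni}. A sequel \cite[Theorem 1]{marcedes} considers the population inequality for possibly cyclic competitors when no error is Gaussian. We know of no other proof of the posterior consistency theorem.

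In this work, we replace both parts. First, we replace each mixing variable by its mean. Jensen's inequality then bounds the mean absolute residual from below by a Euclidean norm, and its case of equality says that a non-Gaussian error cannot be mixed with any other error. One inner product computation attaches that error to its own node, without faithfulness. Second, we bound the sum of absolute residuals from below by a cone, simultaneously for all coefficients. This gives every estimate of the marginal likelihood that is needed. We use no Hessian, no quadratic expansion in the coefficients, and no limit theory for estimators.

Several ingredients have earlier sources. The risk function, the use of Hadamard's inequality, the Gaussian substitution in Lemma \ref{lem:equiv} and the final comparison of posterior odds follow \cite{cbn}. Bounding a scale functional by a Euclidean norm before applying Hadamard's inequality is a familiar device in source separation \cite{pham}, where it rests on the superadditive functionals of \cite{huber}. The edge count under faithfulness is standard \cite{ru}. Identity \eqref{eq:knight} is the usual decomposition of the absolute loss \cite{hp,knight}, and a localization rate adapted to the error law near zero appears in \cite{knight}.

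Section \ref{sec:prob} sets up the problem, and Section \ref{sec:model} describes the working model. The results on identifiability and consistency are stated in Sections \ref{sec:ident} and \ref{sec:cons}, and Section \ref{sec:concl} concludes. Appendices \ref{app:ident}--\ref{app:cons} contain the complete proof, which invokes no result of \cite{cbn}. Appendix \ref{app:ex} contains two counterexamples that are not part of the proof.

\section{Problem formulation}\label{sec:prob}

\paragraph*{Preliminaries}
We mostly keep the notation of \cite{cbn}. Let $\Gamma^p$ be the set of DAGs on $[p]=\{1,\dots,p\}$, with $p$ fixed. A DAG $\gamma$ has $|\gamma|$ edges, parent sets $\pa^\gamma(j)$, and a set $\bI(\gamma)$ of d-separation statements. A $p\times p$ matrix $B$ is \emph{supported on} $\gamma$ if $B_{jk}=0$ whenever $k\notin\pa^\gamma(j)$. Such a matrix is nilpotent, so $\det(I-B)=1$. We use three textbook facts on DAGs \cite{lauritzen,vp}.
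\begin{enumerate}
\item[(F1)] A distribution generated by an SEM on $\gamma$ with independent errors satisfies all conditional independences in $\bI(\gamma)$. These include the independence of each node from its other predecessors in a causal order, given its parents.
\item[(F2)] Two nodes are non-adjacent if and only if some set d-separates them. If $S$ d-separates $i$ and $j$, and $k$ is adjacent to both, then $i\to k\leftarrow j$ if and only if $k\notin S$.
\item[(F3)] $\bI(\gamma)=\bI(\gamma')$ if and only if $\gamma$ and $\gamma'$ have the same skeleton and v-structures.
\end{enumerate}
We also use Hadamard's inequality: the Gram determinant of linearly independent vectors is at most the product of their squared norms, with equality if and only if they are orthogonal.

\subsection{Structural causal model}

The data $D_n$ consist of independent copies $X^{(1)},\dots,X^{(n)}$ of a random vector $X$ satisfying
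\begin{equation}\label{eq:sem}
X=B^*X+\epsilon,\qquad \epsilon_j=\lambda_j\xi_j,\qquad \sfE[\lambda_j^2]<\infty,\quad j\in[p].
\end{equation}
The non-zero entries of $B^*$ are the edges of the true DAG $\gamma^*$, whose parent sets are written $\pa^*(j)$. The $\xi_j$ are standard Gaussian, the $\lambda_j$ are positive, and these $2p$ variables are independent. Model \eqref{eq:sem} is assumed throughout. The nodes with non-Gaussian errors form the set
\[
\nG^*:=\{j:\lambda_j\text{ is not almost surely constant}\}.
\]
The law $\sfP_X^*$ of $X$ has an everywhere positive density. It is \emph{faithful} to $\gamma^*$ if all its conditional independences belong to $\bI(\gamma^*)$.

\subsection{Consistent DAG selection}

Let $\cP(\gamma,\nG)$ be the family of laws of $(I-B)^{-1}\eta$, where $B$ is supported on $\gamma$ and the $\eta_j$ are independent, non-degenerate, and non-Gaussian exactly for $j\in\nG$. Coefficients may vanish here, as usual, so that Markov equivalent DAGs define the same Gaussian family. The \emph{distribution equivalence class} is
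\[
\cE(\gamma^*,\nG^*):=\{\gamma:\cP(\gamma,\nG)=\cP(\gamma^*,\nG^*)\text{ for some }\nG\subseteq[p]\}.
\]
We aim to show that its posterior probability tends to one in probability.

\section{The working model}\label{sec:model}

\subsection{Bayesian hierarchical model}

Given $\gamma$, each $X_j$ is regressed on $X_{\pa^\gamma(j)}$ with Laplace errors. The coefficient vector and the scale at node $j$ have a proper prior density $\pi_j^\gamma(b,\theta)$, independently across nodes. The marginal likelihood is therefore $m(D_n|\gamma)=\prod_j m_j^\gamma$, where
\begin{equation}\label{eq:marg}
m_j^\gamma:=\iint(2\theta)^{-n}\exp\Big(-\frac1\theta\sum_{i=1}^n\big|X_j^{(i)}-b^TX^{(i)}_{\pa^\gamma(j)}\big|\Big)\,\pi_j^\gamma(b,\theta)\,db\,d\theta .
\end{equation}
A DAG prior $\pi_g$ gives the posterior $\pi(\gamma|D_n)\propto m(D_n|\gamma)\pi_g(\gamma)$ and the posterior odds $\Pi_n(\gamma^*,\gamma):=\pi(\gamma^*|D_n)/\pi(\gamma|D_n)$.

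\subsection{Risk and prior assumptions}

The $L^1$ distance from $X_j$ to the span of its parents in $\gamma$ is attained and positive, because that span is finite-dimensional and does not contain $X_j$. Fix a minimizer $\tilde b_j^\gamma$ of $b\mapsto\sfE|X_j-b^TX_{\pa^\gamma(j)}|$, and put
\[
e_j^\gamma:=X_j-(\tilde b_j^\gamma)^TX_{\pa^\gamma(j)},\qquad
\mu_j^\gamma:=\sfE|e_j^\gamma|,\qquad
h_\gamma:=\sum_{j}\big(1+\log(2\mu_j^\gamma)\big).
\]
The pairs $(\tilde b_j^\gamma,\mu_j^\gamma)$ are the \emph{pseudo-true} parameters, and the \emph{risk} $h_\gamma$ is the smallest expected negative log-likelihood under $\gamma$. With $h_*:=h_{\gamma^*}$, define
\[
\delta_\gamma:=h_\gamma-h_*,\quad \psi_\gamma:=|\gamma|-|\gamma^*|,\quad
\bar\cE^*:=\{\gamma:\delta_\gamma=0\},\quad \cS^*:=\{\gamma:\gamma\supseteq\gamma^*\}.
\]
If $\gamma\in\cS^*$, acyclicity prevents $\pa^\gamma(j)$ from containing a true descendant of $j$. Hence $X_{\pa^\gamma(j)}$ is independent of the symmetric variable $\epsilon_j$, and the true coefficients, padded with zeros, are a minimizer. We choose this minimizer, so that $e_j^\gamma=\epsilon_j$. In particular, $\cS^*\subseteq\bar\cE^*$.

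The densities $\pi_j^\gamma$ may depend on $n$ and on the data. We assume throughout that
\begin{enumerate}
\item[(P1)] the supremum of $1/\pi_j^\gamma$ over some fixed neighborhood of $(\tilde b_j^\gamma,\mu_j^\gamma)$ is $O_p(1)$;
\item[(P2)] $\sup_{b,\theta}e^{-1/\theta}\pi_j^\gamma(b,\theta)=O_p(1)$.
\end{enumerate}

\begin{remark}[Prior choice]
The proof in \cite{cbn} works with a fixed density that is continuous and positive at the pseudo-true value, and bounded in the coordinates $(1/\theta,b/\theta)$. The last property means $\pi_j^\gamma\le C\theta^{-|\pa^\gamma(j)|-2}$, so every such prior satisfies (P1) and (P2). So does an inverse-gamma prior on $\theta$ combined with a ridge prior on $b$, or with Zellner's $g$-prior for $g$ of order $n$. A $g$-prior with $g$ held fixed collapses to the origin and can be inconsistent; see Example \ref{ex:g}.
\end{remark}

\section{Identifiability}\label{sec:ident}

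We first determine the DAGs of smallest risk. Faithfulness plays no role in this step.

\begin{theorem}[Minimizers of the risk]\label{thm:risk}
Every $\gamma\in\Gamma^p$ has $\delta_\gamma\ge0$. Equality holds if and only if, for some $B$ supported on $\gamma$, the residuals $e=(I-B)X$ satisfy the following:
\begin{enumerate}
\item[(1)] $e_k=\epsilon_k$ for every $k\in\nG^*$;
\item[(2)] the $e_j$, $j\notin\nG^*$, are uncorrelated linear combinations of the Gaussian errors.
\end{enumerate}
Such residuals are mutually independent.
\end{theorem}
\begin{proof}
See Appendix \ref{pf:risk}.
\end{proof}

Under faithfulness, the number of edges distinguishes the remaining wrong DAGs from $\gamma^*$.

\begin{theorem}[Sparsest minimizers]\label{thm:sparse}
Suppose that $\sfP_X^*$ is faithful to $\gamma^*$ and $\delta_\gamma=0$. Then $\psi_\gamma\ge0$, and $\psi_\gamma=0$ implies $\gamma\in\cE(\gamma^*,\nG^*)$.
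\end{theorem}
\begin{proof}
See Appendix \ref{pf:sparse}.
\end{proof}

\begin{remark}[Unique identifiability]\label{rem:unique}
If $B^*$ is the only matrix satisfying (1) and (2), then $\bar\cE^*=\cS^*$. This happens when at most one error is Gaussian: each $e_j$ is then a multiple of $\epsilon_j$, and comparing the coefficients of $X_j$ gives $e=\epsilon$. Equality of error variances, listed as another sufficient condition in \cite[Proposition 4.1]{cbn}, does not suffice, since the working model has a free scale at each node. Indeed, for two adjacent Gaussian nodes, least squares regression along the reversed edge satisfies (2) whatever the variances are.
\end{remark}

\section{Posterior DAG selection consistency}\label{sec:cons}

\paragraph*{Bounds on the marginal likelihood}
The next result takes the place of the Laplace approximation. Part (i) compares arbitrary DAGs, and part (ii) compares nested ones.

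\begin{theorem}[Marginal likelihood]\label{thm:marg}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\gamma\in\Gamma^p$,
\[
\log m(D_n|\gamma)=-nh_\gamma-\sum_{i=1}^n\sum_{j=1}^p\bigg(\frac{|e_j^{\gamma,(i)}|}{\mu_j^\gamma}-1\bigg)+o_p(\sqrt n)=-nh_\gamma+O_p(\sqrt n).
\]
\item[(ii)] For every $\gamma\in\cS^*$, we have $m(D_n|\gamma)/m(D_n|\gamma^*)=O_p(n^{-\psi_\gamma/2})$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:marg}.
\end{proof}

\paragraph*{Consistency}
The \emph{complexity prior} of \cite{cbn} is
\begin{equation}\label{eq:complex}
\pi_g(\gamma)\propto\exp(-n^\alpha d_n|\gamma|),\qquad \alpha\in(1/2,1),\quad 0<d_n=O_p(1),
\end{equation}
where $d_n$ may depend on the data. The following two results are Theorems 5.2 and 5.3 of \cite{cbn}. The first covers unique identifiability, and the second is the general theorem.

\begin{theorem}\label{thm:exact}
Suppose that $\bar\cE^*=\cS^*$. Let the ratios $\pi_g(\gamma)/\pi_g(\gamma')$ be bounded by a constant, or let $\pi_g$ be given by \eqref{eq:complex}. Then $\pi(\gamma^*|D_n)\to1$ in probability.
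\end{theorem}
\begin{proof}
See Appendix \ref{pf:exact}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\pi_g$ be given by \eqref{eq:complex}. If $\bar\cE^*\ne\cS^*$, suppose that $\sfP_X^*$ is faithful to $\gamma^*$ and that
\begin{equation}\label{eq:dn}
n^{\alpha-1/2}d_n\to\infty\quad\text{in probability}.
\end{equation}
Then $\Pr(\gamma\in\cE(\gamma^*,\nG^*)\,|\,D_n)\to1$ in probability.
\end{theorem}
\begin{proof}
See Appendix \ref{pf:main}.
\end{proof}

\begin{remark}[The sequence $d_n$]
In \cite{cbn}, $d_n$ is described as positive and stochastically bounded. If this is read as boundedness away from both zero and infinity, then \eqref{eq:dn} is automatic. If $d_n$ may tend to zero, the last step of the proof there also requires \eqref{eq:dn}. Example \ref{ex:dn} shows that the conclusion fails in general for every deterministic sequence violating \eqref{eq:dn}.
\end{remark}

\begin{remark}[Unbounded error densities]
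Model \eqref{eq:sem} allows $\sfE[1/\lambda_j]=\infty$. The density of $\epsilon_j$ is then unbounded at zero, and the expected absolute loss has no quadratic expansion at the true coefficients. Our proof covers this case without modification.
\end{remark}

\section{Conclusion}\label{sec:concl}

Consistency of the Laplace working model follows from two inequalities: a Euclidean lower bound for the mean absolute residual, and a conical lower bound for its empirical counterpart. When faithfulness and \eqref{eq:dn} hold, the argument is shorter still, since Theorem \ref{thm:marg}(ii) and (P2) are not used. We have not reproved the Laplace approximation or the graphical descriptions of the equivalence class in \cite{cbn}, as consistency does not require them. It would be interesting to know whether a similarly direct argument works when $p$ grows with $n$.

\appendix

\section{Proofs regarding identifiability}\label{app:ident}

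Let $V$ be the linear span of $\epsilon_1,\dots,\epsilon_p$. The variables $X_1,\dots,X_p$ form a second basis of $V$. Put $\bar\lambda_k:=\sfE[\lambda_k]$ and $\kappa:=\sqrt{2/\pi}$, and give $V$ the inner product in which the $\epsilon_k$ are orthogonal and $\|\epsilon_k\|=\bar\lambda_k$. On the span $V_G$ of the Gaussian errors, this inner product is the covariance.

\subsection{Two lemmas}

\begin{lemma}\label{lem:jensen}
Every $Y\in V$ satisfies $\sfE|Y|\ge\kappa\|Y\|$. Equality holds if and only if $Y\in V_G$ or $Y$ is a multiple of a single $\epsilon_k$.
\end{lemma}
\begin{proof}
Let $Y=\sum_ka_k\epsilon_k\ne0$ and $v:=(a_k\lambda_k)_{k\in[p]}$. Given the $\lambda_k$, the law of $Y$ is $\mathrm N(0,\|v\|_2^2)$. By Jensen's inequality,
\[
\sfE|Y|=\kappa\,\sfE\|v\|_2\ge\kappa\|\sfE v\|_2=\kappa\|Y\|.
\]
Equality holds exactly when $v$ is almost surely a non-negative multiple of $\sfE v$, that is, when the ratios $\lambda_k/\bar\lambda_k$ with $a_k\ne0$ coincide almost surely. These ratios are independent. They therefore coincide if and only if there is just one of them or all are constant.
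\end{proof}

\begin{lemma}\label{lem:equiv}
If $\bI(\gamma)=\bI(\gamma^*)$ and $\pa^\gamma(k)=\pa^*(k)$ for every $k\in\nG^*$, then $\cP(\gamma,\nG^*)=\cP(\gamma^*,\nG^*)$.
\end{lemma}
\begin{proof}
Let $Y=(I-C)^{-1}\eta$ represent a member of $\cP(\gamma^*,\nG^*)$. Obtain $\tilde\eta$ from $\eta$ by replacing the coordinates in $\nG^*$ with independent standard Gaussians. By (F1), the Gaussian vector $\tilde Y:=(I-C)^{-1}\tilde\eta$ satisfies $\bI(\gamma^*)=\bI(\gamma)$. Let $C'$ contain the least squares coefficients of each $\tilde Y_j$ on its parents in $\gamma$. By (F1), each residual is uncorrelated with all predecessors of its node in a causal order of $\gamma$. Hence the residual vector $A\tilde\eta$, where $A:=(I-C')(I-C)^{-1}$, has uncorrelated coordinates.

For $k\in\nG^*$ the parents are unchanged, so $(A\tilde\eta)_k=\tilde\eta_k$. Uncorrelatedness then gives $A_{jk}=0$ for $j\ne k$. It follows that $(I-C')Y=A\eta$ has coordinates $\eta_k$ for $k\in\nG^*$, while its other coordinates are uncorrelated combinations of the Gaussian $\eta_j$. All coordinates are thus independent, and the law of $Y$ lies in $\cP(\gamma,\nG^*)$. Exchanging the two DAGs gives the reverse inclusion.
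\end{proof}

\subsection{Proof of Theorem \ref{thm:risk}}\label{pf:risk}

\begin{proof}
For $B$ supported on $\gamma$, we have $e=(I-B)(I-B^*)^{-1}\epsilon$, and this matrix has determinant one. So $e_1,\dots,e_p$ form a basis of $V$ with Gram determinant $\prod_j\bar\lambda_j^2$. Lemma \ref{lem:jensen} and Hadamard's inequality give
\begin{equation}\label{eq:chain}
\prod_j\sfE|e_j|\;\ge\;\kappa^p\prod_j\|e_j\|\;\ge\;\kappa^p\prod_j\bar\lambda_j\;=\;\prod_j\sfE|\epsilon_j|.
\end{equation}
Thus $\delta_\gamma\ge0$, with equality if and only if some $B$ makes both inequalities tight. Conditions (1) and (2) make them tight, and also imply that the $e_j$ are independent.

Conversely, suppose that both are tight. Then the $e_j$ are orthogonal, and each gives equality in Lemma \ref{lem:jensen}. Fix $k\in\nG^*$. As the $e_j$ span $V$, one of them involves $\epsilon_k$, and the lemma forces $e_j=c\epsilon_k$ with $c\ne0$. In the basis $X_1,\dots,X_p$, the coefficient of $X_k$ in $e_j$ is then $c$.

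If $j\ne k$, this means that $k\in\pa^\gamma(j)$. Now $X_k$ is a combination of the residuals at $k$ and at its ancestors in $\gamma$, and $j$ is not among these nodes. Hence $\langle X_k,e_j\rangle=0$. But the coefficient of $\epsilon_k$ in $X_k$ is one, so $\langle X_k,e_j\rangle=c\bar\lambda_k^2\ne0$, a contradiction. Therefore $j=k$ and $c=1$, which is (1). The remaining residuals are orthogonal to all $\epsilon_k$, $k\in\nG^*$, so they lie in $V_G$. There, orthogonal means uncorrelated, which is (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}\label{pf:sparse}

\begin{proof}
Take $B$ from Theorem \ref{thm:risk}. Then $X$ follows an SEM on $\gamma$ with independent errors, so (F1) and faithfulness give $\bI(\gamma)\subseteq\bI(\gamma^*)$. By (F2), nodes that are non-adjacent in $\gamma$ are non-adjacent in $\gamma^*$, whence $\psi_\gamma\ge0$. Suppose that $\psi_\gamma=0$. Then the skeletons agree. Each non-adjacent pair has a separating set common to both DAGs, so the v-structures agree by (F2). By (F3), $\bI(\gamma)=\bI(\gamma^*)$.

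No edge of $\gamma$ has coefficient zero in $B$. Otherwise, deleting it would give a DAG of risk $h_*$ with fewer edges than $\gamma^*$, which we have just ruled out. For $k\in\nG^*$, the identity $e_k=\epsilon_k$ says that the $k$th rows of $B$ and $B^*$ agree. Hence $\pa^\gamma(k)=\pa^*(k)$, and Lemma \ref{lem:equiv} applies.
\end{proof}

\section{Bounding the marginal likelihood}\label{app:marg}

Fix $\gamma$ and $j$. Write $Z:=X_{\pa^\gamma(j)}\in\bR^d$, $e:=e_j^\gamma$, $\mu:=\mu_j^\gamma$, $s:=\sgn(e)$ and $U:=\|Z\|_\infty$. In this appendix, a subscript $i$ denotes the value at the $i$th observation. For $t\in\bR^d$, let $|t|$ be the $\ell_1$ norm, and define
\[
R(t):=\sum_i|e_i-t^TZ_i|,\quad L(t,\theta):=(2\theta)^{-n}e^{-R(t)/\theta},\quad W:=\sum_is_iZ_i,\quad w:=\|W\|_\infty .
\]
Thus $L$ is the likelihood in \eqref{eq:marg} at $b=\tilde b_j^\gamma+t$. When $d=0$, the space $\bR^d$ is one point of unit mass, and $U=w=0$.

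Since $\sfP(e=0)=0$, dominated convergence shows that $t\mapsto\sfE|e-t^TZ|$ has gradient $-\sfE[sZ]$ at its minimizer $t=0$. Hence $\sfE[sZ]=0$, and the finite second moments give
\begin{equation}\label{eq:cheb}
\sfE[w^2]\le n\,\sfE\|Z\|_2^2,\qquad R(0)=n\mu+O_p(\sqrt n).
\end{equation}

\subsection{A counting inequality}

For $\sigma\in\{-1,1\}^d$ and $r>0$, put
\[
O_\sigma:=\{z:\sigma_kz_k\ge1\text{ for all }k\},\qquad
N(r):=\min_\sigma\#\{i:0<e_i\le r,\ Z_i\in O_\sigma\}.
\]

\begin{lemma}\label{lem:cone}
If $N(r)\ge w$, then $R(t)\ge R(0)-wr+N(r)(|t|-r)_+$ for every $t\in\bR^d$.
\end{lemma}
\begin{proof}
Applying $|x|=x+2(-x)_+$ to $x=|e_i|-s_it^TZ_i$ and summing, we obtain
\begin{equation}\label{eq:knight}
R(t)=R(0)-t^TW+2\sum_i\big(s_it^TZ_i-|e_i|\big)_+ .
\end{equation}
Choose $\sigma$ to match the signs of $t$. Every observation counted for this $\sigma$ has $s_it^TZ_i-|e_i|\ge|t|-r$, so the last term is at least $2N(r)(|t|-r)_+$. Finally, $t^TW\le w|t|\le wr+N(r)(|t|-r)_+$.
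\end{proof}

\subsection{Proof of Theorem \ref{thm:marg}(i)}

\begin{proof}
Let $\underline R:=\inf_tR(t)$ and fix $r>0$. As $(e,Z)$ has a positive density, $N(r)/n$ has a positive limit, whereas $w=O_p(\sqrt n)$. By Lemma \ref{lem:cone}, $0\le R(0)-\underline R\le wr$ with probability tending to one. Since $r$ is arbitrary, $\underline R=R(0)+o_p(\sqrt n)$.

The prior is proper, so $m_j^\gamma\le\sup L$. Maximizing over $\theta$ and using $\underline R/n=\mu+O_p(n^{-1/2})$, we get
\[
\log m_j^\gamma\le-n\log(2\underline R/n)-n=-n\log(2\mu)-\underline R/\mu+O_p(1)=\log L(0,\mu)+o_p(\sqrt n).
\]
For the lower bound, integrate only over $|t|\le1/n$ and $\mu\le\theta\le\mu+1/n$. On this set,
\[
\log L(t,\theta)\ge\log L(0,\mu)-\frac1\mu\Big(1+\frac1n\sum_iU_i\Big),
\]
and by (P1) its prior mass is at least $n^{-d-1}e^{O_p(1)}$. Therefore $\log m_j^\gamma=\log L(0,\mu)+o_p(\sqrt n)$. Now
\[
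\log L(0,\mu)=-n(1+\log(2\mu))-\sum_i(|e_i|/\mu-1),
\]
and the last sum is $O_p(\sqrt n)$ by \eqref{eq:cheb}. Summing over $j$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:marg}(ii)}

\begin{proof}
For $\gamma\in\cS^*$, the residual $e=\epsilon_j$ is independent of $Z$. The density of $\epsilon_j$ is positive and decreasing on $(0,\infty)$, so $q(r):=\sfP(0<\epsilon_j\le r)$ is continuous, increasing and concave, with $q(0)=0$. In particular, $q(ur)\le(1+u)q(r)$ for $u\ge0$, and $q(r)\ge q(1)r$ for $r\le1$. Fix $K>0$, and define $r=r_n\to0$ by $nrq(r)=K$. For large $n$,
\begin{equation}\label{eq:r}
r^2\le K/(q(1)n).
\end{equation}
Put
\[
J:=\int_0^\infty L(0,\theta)\,d\theta=2^{-n}\,\Gamma(n-1)\,R(0)^{-(n-1)}.
\]
Neither $r$ nor $J$ depends on the choice of $\gamma\in\cS^*$. We show that $m_j^\gamma$ is of order $r^dJ$.

\emph{Lower bound.} By \eqref{eq:knight},
\[
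\sup_{|t|\le r}R(t)-R(0)\le wr+2r\sum_iU_i\mathbf 1\{|e_i|\le rU_i\}.
\]
Here $wr=O_p(1)$ by \eqref{eq:cheb} and \eqref{eq:r}. The last term has mean $4nr\,\sfE[Uq(rU)]\le4K\,\sfE[U+U^2]$, so it is $O_p(1)$ too. Integrating over $|t|\le r$ and over a small fixed interval $T$ around $\mu$, and using (P1), we obtain
\begin{equation}\label{eq:lower}
m_j^\gamma\ge e^{O_p(1)}r^d\int_TL(0,\theta)\,d\theta=e^{O_p(1)}r^dJ .
\end{equation}
The last step holds because $L(0,\cdot)/J$ is the density of $R(0)/G$ with $G\sim\mathrm{Gamma}(n-1,1)$, and this law concentrates at $\mu$.

\emph{Upper bound.} Let $c:=\frac12\min_\sigma\sfP(Z\in O_\sigma)>0$, and consider the event
\[
\Omega_n:=\{w\le cK/r\le N(r)\}.
\]
Each count in $N(r)$ is binomial with mean at least $2cnq(r)=2cK/r\to\infty$, so $\sfP(N(r)\ge cK/r)\to1$. Markov's inequality for $w^2$, with \eqref{eq:cheb} and \eqref{eq:r}, then gives
\begin{equation}\label{eq:omega}
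\limsup_n\sfP(\Omega_n^c)\le\frac{\sfE\|Z\|_2^2}{c^2q(1)K}.
\end{equation}
On $\Omega_n$, Lemma \ref{lem:cone} gives $R(t)\ge R(0)-2cK+cK|t|/r$ for all $t$. Moreover,
\[
\int_{\bR^d}e^{-cK|t|/(r\theta)}\,dt=\Big(\frac{2r\theta}{cK}\Big)^d .
\]
With $a:=2cK+1$, condition (P2) therefore yields, on $\Omega_n$,
\begin{equation}\label{eq:upper}
m_j^\gamma\le O_p(1)\,r^d\int_0^\infty2^{-n}\theta^{d-n}e^{-(R(0)-a)/\theta}\,d\theta=O_p(1)\,r^dJ .
\end{equation}
Indeed, since $R(0)/n\to\mu$, the ratio of this gamma integral to $J$ is
\[
\frac{\Gamma(n-d-1)}{\Gamma(n-1)}\,(R(0)-a)^d\Big(1-\frac a{R(0)}\Big)^{-(n-1)}\longrightarrow\mu^de^{a/\mu}.
\]

Divide \eqref{eq:upper} for $\gamma$ by \eqref{eq:lower} for $\gamma^*$, and let $d^*:=|\pa^*(j)|\le d$. By \eqref{eq:r}, we have $m_j^\gamma/m_j^{\gamma^*}=O_p(n^{-(d-d^*)/2})$ on $\Omega_n$. This ratio does not involve $K$, and the bound \eqref{eq:omega} is arbitrarily small for large $K$, so the restriction to $\Omega_n$ can be dropped. Multiplying over $j$ proves the claim.
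\end{proof}

\section{Proofs regarding posterior consistency}\label{app:cons}

The set $\Gamma^p$ is finite and $\pi(\gamma|D_n)\le1/\Pi_n(\gamma^*,\gamma)$. It thus suffices to show that $\Pi_n(\gamma^*,\gamma)\to\infty$ in probability for each $\gamma$ outside the target set. By Theorem \ref{thm:marg}(i),
\begin{equation}\label{eq:odds}
\log\Pi_n(\gamma^*,\gamma)=n\delta_\gamma+\log\frac{\pi_g(\gamma^*)}{\pi_g(\gamma)}+O_p(\sqrt n).
\end{equation}
For all DAG priors under consideration, the middle term is $o_p(n)$. This settles every $\gamma$ with $\delta_\gamma>0$. By Theorem \ref{thm:risk}, only the case $\delta_\gamma=0$ remains.

\subsection{Proof of Theorem \ref{thm:exact}}\label{pf:exact}

\begin{proof}
If $\delta_\gamma=0$ and $\gamma\ne\gamma^*$, then $\gamma\in\cS^*$ and $\psi_\gamma\ge1$. By Theorem \ref{thm:marg}(ii), $m(D_n|\gamma^*)/m(D_n|\gamma)\to\infty$ in probability. Under either prior, $\pi_g(\gamma^*)/\pi_g(\gamma)$ is bounded away from zero.
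\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

\begin{proof}
If $\bar\cE^*=\cS^*$, apply Theorem \ref{thm:exact}. Otherwise, faithfulness and \eqref{eq:dn} hold. Let $\delta_\gamma=0$ and $\gamma\notin\cE(\gamma^*,\nG^*)$. Theorem \ref{thm:sparse} gives $\psi_\gamma\ge1$, so \eqref{eq:odds} is at least $n^\alpha d_n+O_p(\sqrt n)$. This tends to infinity in probability by \eqref{eq:dn}.
\end{proof}

\section{Counterexamples regarding the priors}\label{app:ex}

\begin{example}[A penalty that is too small]\label{ex:dn}
Let $X_1=\epsilon_1$, $X_2=\epsilon_2$ and $X_3=X_1+X_2+\epsilon_3$, with standard Gaussian errors. This law is faithful to $\gamma^*=(1\to3\leftarrow2)$. Every member of $\cP(\gamma^*,\emptyset)$ makes $X_1$ and $X_2$ independent, so an equivalent DAG has no edge between these nodes. By the first paragraph of Appendix \ref{pf:sparse}, it has the skeleton and the v-structure of $\gamma^*$. Hence $\cE(\gamma^*,\emptyset)=\{\gamma^*\}$.

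Let $\gamma$ be the complete DAG with causal order $3,1,2$. Its residuals $X_3$, $X_1-X_3/3$ and $X_2-(X_3-X_1)/2$ are uncorrelated, so $\delta_\gamma=0$, while $\psi_\gamma=1$. Theorem \ref{thm:marg}(i) gives
\[
\log\Pi_n(\gamma^*,\gamma)=n^\alpha d_n+\sum_if(X^{(i)})+o_p(\sqrt n),\qquad
f(X):=\sum_j\bigg(\frac{|e_j^\gamma|}{\sfE|e_j^\gamma|}-\frac{|\epsilon_j|}{\sfE|\epsilon_j|}\bigg).
\]
The continuous function $f$ is not constant, because exactly one of its six terms has a kink along the plane $x_3=0$. So $f(X)$ has mean zero and positive variance. Suppose that $d_n$ is deterministic and $n^{\alpha-1/2}d_n$ is bounded along a subsequence, as for $d_n=1/n$. By the central limit theorem, the probability that $\pi(\gamma^*|D_n)\le1/2$ stays bounded away from zero along that subsequence.
\end{example}

\begin{example}[A fixed $g$]\label{ex:g}
Let $X_1=\epsilon_1$ and $X_2=M(X_1+\epsilon')$, where $\epsilon_1,\epsilon'$ are independent standard Laplace variables and $M>0$. The equivalence class consists of $\gamma^*=(1\to2)$ alone \cite{shimizu}. Give the scales an inverse-gamma prior, and give the coefficient of an edge $k\to j$ the prior $\mathrm N\big(0,g/\sum_i(X_k^{(i)})^2\big)$ with $g$ fixed. Then, in probability,
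\[
\frac1n\log\frac{m(D_n|k\to j)}{m(D_n|\text{no edge})}\longrightarrow
G_{k\to j}:=\max_b\bigg\{\log\frac{\sfE|X_j|}{\sfE|X_j-bX_k|}-\frac{b^2\,\sfE[X_k^2]}{2g}\bigg\}.
\]
For the lower bound, integrate over a box of side $1/n$ at the maximizing $b$ and at $\theta=\sfE|X_j-bX_k|$. For the upper bound, maximize the likelihood over $\theta$ and apply the law of large numbers uniformly on $|b|\le b_0$. The remaining region has prior mass $\exp\{-nb_0^2\sfE[X_k^2]/(2g)+o_p(n)\}$. It is negligible for large $b_0$, since $n^{-1}\log\sup L$ has a finite limit.

Rescaling $b$ shows that $G_{2\to1}$ does not depend on $M$. It is positive, because the expression in braces vanishes at $b=0$ and has derivative $\sfE[\sgn(X_1)X_2]/\sfE|X_1|=M$ there. For $G_{1\to2}$, substitute $b=Mu$. The logarithmic term is then free of $M$, continuous, bounded above and zero at $u=0$, while the penalty is proportional to $M^2u^2$. Hence $G_{1\to2}\to0$ as $M\to\infty$. For large $M$, the posterior therefore favors the reversed edge exponentially under either DAG prior of Theorem \ref{thm:exact}.
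\end{example}

\end{document}
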